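\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathfrak d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Graded Cartan subalgebras of modular Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to a theorem of Borel and Mostow, a finite-dimensional complex Lie algebra graded by an abelian group has a graded Cartan subalgebra.
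We prove the same over a separably closed field of arbitrary characteristic $p>0$, for every grading group whose elements of finite order are $p$-elements.
In particular, every torus of derivations normalizes a Cartan subalgebra.
In fact, the number of Cartan subalgebras normalized by a maximal torus is congruent to one modulo $p$.
We also obtain new sufficient conditions for the existence of Cartan subalgebras over finite fields of characteristic two and three.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A subalgebra $H$ of a finite-dimensional Lie algebra $L$ is a {\em Cartan subalgebra} if it is nilpotent and coincides with its normalizer.
Over an infinite field one produces such a subalgebra as the Fitting null component of a generic element.
Now suppose that
\[
L=\bigoplus_{a\in A}L_a
\]
is graded by an abelian group $A$.
It is natural to ask whether $H$ can be chosen {\em graded}, that is, spanned by homogeneous elements.
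Generic elements are of little help here, because they are not homogeneous, and $L_0$ may well be zero.

Over the complex numbers a grading amounts to a commutative group of semisimple automorphisms, and the answer is positive by a theorem of Borel and Mostow~\cite{BM}.
Groups of automorphisms of Lie algebras of characteristic $p$ were studied by Winter in~\cite{Win:groups}.
However, in characteristic $p$ a grading by a $p$-group does not come from automorphisms at all, but from the action of an infinitesimal group scheme (see~\cite{BK}, for example).
These typically modular gradings include all root space decompositions with respect to tori of derivations.

When $L$ is restricted the problem presents no difficulty, because the Cartan subalgebras of $L$ are the centralizers of its maximal tori, by another theorem of Winter~\cite{Win:toral}.
(This description was recently extended to affine group schemes in~\cite{Ser}.)
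When $L$ is not restricted one has to take tori in a $p$-envelope of $L$.
The centralizer in $L$ of a maximal torus is then still nilpotent, but it can be much too small.
For certain simple algebras of Block~\cite{Block} it is zero.
Wilson~\cite{Wil} characterized the tori whose centralizers are Cartan subalgebras, but that characterization does not say where such tori are to be found.

The purpose of this paper is to solve the problem for all grading groups whose elements of finite order are $p$-elements.
In group scheme language these are the gradings given by the {\em connected} diagonalizable groups.
We show in Theorem~\ref{thm:graded} that over a separably closed field a graded Cartan subalgebra always exists.
We deduce this from a more precise fact, Theorem~\ref{thm:torus}: the Cartan subalgebras normalized by a given maximal torus are finite in number, and their number is congruent to one modulo $p$.
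Each of them is the centralizer of a subtorus, and so every maximal torus contains one of the tori considered by Wilson.
We know of no earlier proof of the existence statement, even for a grading group of order $p$.
No restriction on $p$ is needed, and no use is made of the classification of the simple modular Lie algebras.
Gradings involving torsion prime to $p$ are not covered by our method.

Generic elements are also unavailable when the ground field is small.
Barnes~\cite{Bar} proved that $L$ has a Cartan subalgebra if the field has at least $\dim L$ elements, and whether this hypothesis can be dropped is a long-standing question, see~\cite{Sic}.
Durante and Siciliano~\cite{DS} have just answered it in the affirmative for $p>3$, using the classification.
The question remains open in characteristics two and three, and we do not settle it here.
However, our congruence leaves room for Galois descent, and yields a positive answer in several cases which were not known in those characteristics.
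One of them is when some maximal torus splits over an extension of degree a power of $p$.

The paper is organized as follows.
In Section~\ref{sec:tight} we isolate a property of the root space decomposition with respect to a maximal torus, which has the advantage of passing to graded subalgebras and quotients.
Section~\ref{sec:solvable} deals with solvable Lie algebras, and recalls a criterion for solvability.
In Section~\ref{sec:counting} we prove the main results by a double counting, and illustrate them with examples.
The applications to finite fields are in Section~\ref{sec:finite}.

\section{Tori and tight gradings}\label{sec:tight}

Throughout the paper $\F$ is a field of characteristic $p>0$, and all Lie algebras and modules are finite-dimensional.
We write $\F_s$ for a separable closure of $\F$, and a subscript $s$ denotes extension of scalars to $\F_s$.

We start with some standard facts, for which we refer to~\cite[Chapter~II, \S\S2 and~4, and Chapter~III, \S1]{Jac}.
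The first is Jacobson's form of Engel's theorem: {\em if a set of nilpotent endomorphisms of a vector space is closed under commutators, then the associative algebra which it generates is nilpotent.}
In particular, a graded Lie algebra is nilpotent as soon as its homogeneous elements are ad-nilpotent.

Let $V$ be a module for a nilpotent Lie algebra $K$.
For $x\in K$ the subspace $V^0(x)$ of the vectors annihilated by some power of $x$ is a submodule.
The {\em null component} $V^0(K)=\bigcap_{x\in K}V^0(x)$ is the largest submodule on which $K$ acts nilpotently.
Because of the Fitting decomposition, a surjective homomorphism of modules maps null component onto null component.
If $K$ is graded, then Jacobson's theorem shows that
\begin{equation}\label{eq:homogeneous}
V^0(K)=\bigcap_{\text{$x\in K$ homogeneous}}V^0(x).
\end{equation}
A nilpotent subalgebra $H$ of a Lie algebra $L$ is a Cartan subalgebra if and only if $L^0(H)=H$.

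\begin{definition}\label{def:tight}
Let $L=\bigoplus_{\alpha\in\Gamma}L_\alpha$ be graded by a finite elementary abelian $p$-group $\Gamma$.
We call the grading {\em tight} if for each homogeneous $x\in L$ there are an integer $k>0$ and an additive map $\lambda_x:\Gamma\to\F$ such that
\[
(\ad x)^{p^k}v=\lambda_x(\beta)\,v
\qquad\text{for all $\beta\in\Gamma$ and $v\in L_\beta$.}
\]
\end{definition}

Graded subalgebras of $L$, and quotients by graded ideals, inherit tight gradings.
The grading also remains tight if we replace $\Gamma$ with the subgroup generated by its {\em support}, the set of those $\alpha$ with $L_\alpha\neq0$.

Given a tight grading, fix a choice of $\lambda_x$ for each homogeneous $x$.
For a subgroup $\Delta$ of $\Gamma$ and a graded subalgebra $K$ of $L$ we set
\[
L(\Delta)=\bigoplus_{\alpha\in\Delta}L_\alpha
\qquad\text{and}\qquad
K^\perp=\bigcap_{\text{$x\in K$ homogeneous}}\ker\lambda_x.
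\]
Thus $L(\Delta)$ is a subalgebra of $L$, and $K^\perp$ is a subgroup of $\Gamma$.
For homogeneous $x$ we have $L^0(x)=L(\ker\lambda_x)$, and hence~\eqref{eq:homogeneous} gives
\begin{equation}\label{eq:null}
L^0(K)=L(K^\perp)
\qquad\text{for every graded nilpotent subalgebra $K$.}
\end{equation}
In particular, a graded Cartan subalgebra has the form $L(\Delta)$.
Therefore, there are only finitely many of them, and we denote their number by $n(L)$.
Note also that $L_0$ is nilpotent, because $\lambda_x(0)=0$ for all $x$.

Tight gradings come from tori.
By a {\em torus} of derivations of $L$ we mean an abelian subalgebra $T$ of $\Der(L)$ which is closed under $p$th powers, and whose elements are diagonalizable over $\F_s$.
Then $L_s$ is the direct sum of the simultaneous eigenspaces for $T$, the {\em root spaces}.
The roots, which are linear maps $T\to\F_s$, generate a finite elementary abelian $p$-group $\Gamma$.
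We call the resulting $\Gamma$-grading of $L_s$ the {\em root grading}.
A subspace of $L_s$ is graded exactly when it is $T$-invariant.

Recall that if $D$ is any endomorphism of $L$, then $D^{p^k}$ is diagonalizable over $\F_s$ for $k$ large enough.
Recall also that a grading of $L$ by an abelian group $A$ induces one of $\Der(L)$, where a derivation has degree $a$ if it maps each $L_b$ into $L_{a+b}$.

\begin{prop}\label{prop:tight}
Let $L$ be graded by an abelian group $A$ whose elements of finite order are $p$-elements.
Let $\D$ be a graded subalgebra of $\Der(L)$ which contains $\ad L$ and is closed under $p$th powers, and let $T$ be a maximal torus of $\D_0$.
If $D\in\D_s$ centralizes $T$, then $D^{p^k}\in T_s$ for some $k$.
Consequently, the root grading of $L_s$ is tight.
\end{prop}

\begin{proof}
Let $T'$ consist of the elements of $\D_s$ which act as a scalar on each root space.
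The root spaces are $A$-graded, and so the elements of $T'$ have degree zero.
Since $\Gal(\F_s/\F)$ permutes the root spaces, $T'$ is defined over $\F$.
Now $T'\cap\D$ is a torus of $\D_0$ containing $T$, and we conclude that $T'=T_s$.

The centralizer $C$ of $T$ in $\D$ is $A$-graded.
Let $D\in C$ be homogeneous of degree $a$.
If $a$ has infinite order, then $D$ is nilpotent.
Otherwise, for $k$ large the derivation $D^{p^k}$ has degree zero and is diagonalizable over $\F_s$, whence its iterated $p$th powers span a torus of $\D_0$ together with $T$.
In both cases $D^{p^k}\in T$ for $k$ large.

Let $V$ be a root space, and let $C_s$ act on $\End(V)$ by commutation.
The homogeneous elements of $C$ act nilpotently, because their large $p$-powers are scalar on $V$.
They span $C_s$ and are closed under commutators.
According to Jacobson's theorem, every $D\in C_s$ acts nilpotently on $\End(V)$, which means that $D^{p^k}$ is scalar on $V$ for $k$ large.
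As this holds for each $V$ we obtain $D^{p^k}\in T'=T_s$.

Finally, if $x\in L_s$ is a root vector, then $(\ad x)^p$ belongs to $\D_s$ and preserves each root space, so it centralizes $T$.
Hence $t_x=(\ad x)^{p^k}\in T_s$ for some $k>0$, and we may take $\lambda_x(\beta)=\beta(t_x)$.
\end{proof}

The case $A=0$ of Proposition~\ref{prop:tight} applies to any maximal torus of $\Der(L)$, or of the $p$-closure of $\ad L$ in $\Der(L)$.
That case is essentially contained in~\cite{Win:toral}.

\section{Solvable Lie algebras}\label{sec:solvable}

We need the familiar behaviour of Cartan subalgebras under quotients.
Let $I$ be an ideal of $L$.
If $H$ is a Cartan subalgebra of $L$, then $(H+I)/I$ is one of $L/I$, because it is the image of $L^0(H)$.
Conversely, suppose that $M/I$ is a Cartan subalgebra of $L/I$ and that $H$ is a Cartan subalgebra of $M$.
Since $M/I$ is nilpotent we have $H+I=M$.
Therefore $L^0(H)\subseteq M$, and so $H$ is a Cartan subalgebra of $L$.

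\begin{prop}\label{prop:solvable}
A solvable Lie algebra with a tight grading has exactly one graded Cartan subalgebra.
\end{prop}

\begin{proof}
We proceed by induction on the dimension of $L$, which we may assume positive.
The last nonzero term $I$ of the derived series is a graded abelian ideal, and $L/I$ has a unique graded Cartan subalgebra $M/I$.
By the above discussion, $L$ and $M$ have the same graded Cartan subalgebras.
Hence we may assume that $L/I$ is nilpotent.

Let $x$ be homogeneous.
Since $\ad x$ is nilpotent on $L/I$, we have $\lambda_x(\beta)=0$ whenever $L_\beta\not\subseteq I$.
Thus, $L^0(x)$ is the sum of all components $L_\beta\not\subseteq I$, and of those components $L_\beta\subseteq I$ which are annihilated by a power of $\ad x$.
As $I$ is abelian, this description shows that $L^0(x)=L^0(y)$ for homogeneous elements $x$ and $y$ with $x-y\in I$.

Let $H$ be the intersection of the $L^0(x)$ over all homogeneous $x\in L$.
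It is a graded subalgebra with $H+I=L$, and it is nilpotent by Jacobson's theorem.
Now let $K$ be any graded nilpotent subalgebra with $K+I=L$.
Every homogeneous element of $L$ is congruent modulo $I$ to a homogeneous element of $K$, and so~\eqref{eq:homogeneous} yields $L^0(K)=H$.
Taking $K=H$ we see that $H$ is a Cartan subalgebra.
On the other hand, any graded Cartan subalgebra $K$ maps onto the nilpotent algebra $L/I$, whence $K=L^0(K)=H$.
\end{proof}

The following criterion is known.
Its proof is the argument which Kreknin~\cite{Kre} used when $L_0=0$, and to our knowledge the general form is due to Winter, see~\cite{Win:groups,Win:book}.
We include the proof because it is short.

\begin{lemma}\label{lem:Kreknin}
Let $L=L_0\oplus\cdots\oplus L_{m-1}$ be graded by $\Z/m\Z$.
If $L_0$ acts nilpotently on $L$, then $L$ is solvable.
\end{lemma}

\begin{proof}
Replacing $L$ with the stable term of its derived series we may assume $L=[L,L]$, and we have to show that $L=0$.
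For $0\le i\le m$ let $M_i$ be the subalgebra generated by $L_i,\ldots,L_{m-1}$.
Thus $M_0=L$ and $M_m=0$, and each $M_i$ is graded and $L_0$-invariant.

Suppose that $M_i=L$ for some $i<m$.
The Jacobi identity gives $L=[L,L]=\sum_{j=i}^{m-1}[L,L_j]$, and in degree $i$ we find
\[
L_i=[L_0,L_i]+\sum_{j=i+1}^{m-1}[L_{m+i-j},L_j].
\]
Because $i<m+i-j<m$ in this range, the last sum is contained in $M_{i+1}$.
Hence the $L_0$-module $V=L_i/(L_i\cap M_{i+1})$ satisfies $V=L_0V$.
As $L_0$ acts nilpotently we have $V=0$, and so $M_{i+1}=L$.
By induction we reach $L=M_m=0$.
\end{proof}

\section{Counting graded Cartan subalgebras}\label{sec:counting}

The obvious plan for producing a graded Cartan subalgebra is to take one, say $K$, in a proper subalgebra $L(\Delta)$, and then to continue inside $L^0(K)$.
The trouble is that a graded Cartan subalgebra of $L^0(K)$ need not contain $K$ (see Remark~\ref{rem:naive}).
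Its null component in $L$ may then leave $L^0(K)$, and we see no reason why the process should stop.
Instead, we consider all hyperplanes $\Delta$ at once and count modulo $p$, in the spirit of Hall's enumeration principle for finite $p$-groups~\cite{Hall}.

\begin{theorem}\label{thm:count}
If $L$ has a tight grading, then $n(L)\equiv1\pmod p$.
\end{theorem}

\begin{proof}
We use induction on the dimension of $L$.
In view of Proposition~\ref{prop:solvable} we may assume that $L$ is not solvable.
We may also assume that $\Gamma$ is generated by the support of the grading.
Note that $\Gamma\neq0$, because $L_0$ is nilpotent.

For $\varphi\in\Gamma^*=\Hom(\Gamma,\Z/p\Z)$ write $L^\varphi=L(\ker\varphi)$.
This is the component of degree zero in the $(\Z/p\Z)$-grading of $L$ induced by $\varphi$.
We count in two ways the set $\Omega$ of all pairs $(\varphi,K)$, where $\varphi\in\Gamma^*$ and $K$ is a graded Cartan subalgebra of $L^\varphi$.

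If $\varphi\neq0$, then $L^\varphi$ is a proper subalgebra, and so $n(L^\varphi)\equiv1\pmod p$ by induction.
Therefore,
\begin{equation}\label{eq:first_count}
|\Omega|\equiv n(L)+(|\Gamma^*|-1)\equiv n(L)-1\pmod p.
\end{equation}

Now fix a graded nilpotent subalgebra $K$ which occurs in some pair of $\Omega$.
We have $(\varphi,K)\in\Omega$ if and only if $K=L^0(K)\cap L^\varphi$.
According to~\eqref{eq:null} this condition reads
\begin{equation}\label{eq:condition}
K=L(K^\perp\cap\ker\varphi),
\end{equation}
and so it depends only on the restriction of $\varphi$ to $K^\perp$.

We claim that $K^\perp\neq\Gamma$.
Otherwise $K$ would act nilpotently on $L$, by~\eqref{eq:null}, and~\eqref{eq:condition} would give $K=L^\varphi$ for some $\varphi$.
Lemma~\ref{lem:Kreknin} would then make $L$ solvable, contrary to our assumption.

Consequently, the fibres of the restriction map $\Gamma^*\to\Hom(K^\perp,\Z/p\Z)$ have cardinality $|\Gamma:K^\perp|$, which is a multiple of $p$.
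Hence the number of pairs in $\Omega$ with second entry $K$ is a multiple of $p$.
Summing over $K$ we find $|\Omega|\equiv0\pmod p$, and comparison with~\eqref{eq:first_count} completes the proof.
\end{proof}

We now translate this in terms of tori.
Assume that $\F$ is separably closed, and apply Proposition~\ref{prop:tight} with $A=0$.
The $T$-invariant Cartan subalgebras of $L$ are precisely those which are graded in the root grading, and so Theorem~\ref{thm:count} applies to them.
If $H$ is one of them, then $H=L(H^\perp)$ is the centralizer in $L$ of the elements $t_x\in T$ found in the proof of Proposition~\ref{prop:tight}, with $x$ ranging over the root vectors in $H$.
Since any torus lies in a maximal one, we have established the following result.

\begin{theorem}\label{thm:torus}
Let $L$ be a finite-dimensional Lie algebra over a separably closed field of characteristic $p>0$.
Let $\D$ be a subalgebra of $\Der(L)$ which contains $\ad L$ and is closed under $p$th powers, and let $T$ be a maximal torus of $\D$.
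Then the number of $T$-invariant Cartan subalgebras of $L$ is finite and congruent to one modulo $p$, and each of them is the centralizer in $L$ of a subtorus of $T$.
In particular, every torus of derivations of $L$ normalizes a Cartan subalgebra.
\end{theorem}

Our main result on gradings can be stated over an arbitrary field.

\begin{theorem}\label{thm:graded}
Let $L$ be a finite-dimensional Lie algebra over a field $\F$ of characteristic $p>0$, graded by an abelian group $A$ whose elements of finite order are $p$-elements.
Then $L\otimes_\F\E$ has a graded Cartan subalgebra for some separable extension $\E$ of $\F$ of finite degree prime to $p$.
In particular, if $\F$ is separably closed, then $L$ has a graded Cartan subalgebra.
\end{theorem}

\begin{proof}
Let $T$ be a maximal torus of $\Der(L)_0$, and let $X$ be the set of $T$-invariant Cartan subalgebras of $L_s$.
By Proposition~\ref{prop:tight} and Theorem~\ref{thm:count} we have $|X|\equiv1\pmod p$.
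Each member of $X$ is a sum of root spaces, by~\eqref{eq:null}.
The root spaces are $A$-graded because $T$ has degree zero, and hence so are the members of $X$.

The group $\Gal(\F_s/\F)$ acts continuously on $X$, and some orbit has length prime to $p$.
Take $H$ in that orbit, and let $\E$ be the fixed field of its stabilizer.
By Galois descent $H$ is obtained by extension of scalars from a graded subalgebra of $L\otimes_\F\E$.
This is a Cartan subalgebra, because nilpotency and normalizers are compatible with field extensions.
\end{proof}

The remaining remarks in this section show what form the graded Cartan subalgebras can take.

\begin{rem}\label{rem:naive}
A graded Cartan subalgebra may have nothing to do with $L_0$.
Let $L=\F x\oplus V$, where $V$ is an abelian ideal with basis $v_i$ for $i\in\Z/p\Z$, and $[x,v_i]=v_{i+1}$.
Give $x$ degree one and $v_i$ degree $i$.
The Cartan subalgebras of $L$ are the lines $\F(x+v)$ with $v\in V$, so the graded ones lie in $L_1$.
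The null component of $L_0=\F v_0$ is the whole of $L$.
\end{rem}

\begin{rem}\label{rem:restricted}
In the setting of Theorem~\ref{thm:torus}, suppose that $\ad L$ is closed under $p$th powers.
Then each $t_x$ equals $\ad y$ for some $y\in L$.
Because $t_x$ preserves the root spaces we may take $y\in L_0$.
Hence every root vector acts nilpotently on $L^0(L_0)$, and so this subalgebra is nilpotent.
It contains $L_0$, and is therefore a Cartan subalgebra.
Any $T$-invariant Cartan subalgebra also contains $L_0$, hence lies in $L^0(L_0)$ and must coincide with it.
Thus the number in Theorem~\ref{thm:torus} is exactly one for restricted Lie algebras.
\end{rem}

\begin{rem}\label{rem:Block}
In general that number can be arbitrarily large.
Let $\Gamma=\F_p^{2m}$ carry a nondegenerate alternating form $\omega$, and let $B$ be the Lie algebra with basis $e_\alpha$, for $\alpha\in\Gamma$, and multiplication
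\[
[e_\alpha,e_\beta]=\omega(\alpha,\beta)\,e_{\alpha+\beta}.
\]
This is the direct sum of its centre $\F e_0$ and one of the algebras of~\cite{Block}.
Since $(\ad e_\alpha)^pe_\beta=\omega(\alpha,\beta)^p e_\beta$, the natural grading is tight, and $B(\Delta)^\perp$ is the orthogonal of $\Delta$ with respect to $\omega$.
Hence the graded Cartan subalgebras are the subalgebras $B(\Delta)$ with $\Delta$ a Lagrangian subspace, and
\[
n(B)=(p+1)(p^2+1)\cdots(p^m+1).
\]
\end{rem}

\section{Cartan subalgebras over finite fields}\label{sec:finite}

Here we draw some consequences for the existence of Cartan subalgebras over the ground field itself.
They hold over every field, but their main interest is for finite fields of characteristic two or three, which are left open by~\cite{Bar} and~\cite{DS}.

The simplest case is when the homogeneous components are at most one-dimensional.
Then every graded subspace of $L_s$ is a sum of components, and so it is defined over $\F$.
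Theorem~\ref{thm:graded} has the following immediate consequence.

\begin{cor}\label{cor:one-dimensional}
Let $L$ be as in Theorem~\ref{thm:graded}, and suppose that $\dim L_a\le1$ for all $a\in A$.
Then $L$ has a graded Cartan subalgebra.
\end{cor}

Now let $L$ be an arbitrary Lie algebra over $\F$, let $\D$ be the $p$-closure of $\ad L$ in $\Der(L)$, and let $T$ be a maximal torus of $\D$.
The centralizer $C=C_L(T)$ is nilpotent, because $C_s$ is the component of degree zero in a tight grading.
Set $E=L^0(C)$.

A $T$-invariant Cartan subalgebra $H$ of $E_s$ contains $C_s$, by~\eqref{eq:null}.
Its null component in $L_s$ is therefore contained in $E_s$, and so $H$ is a Cartan subalgebra of $L_s$.
To obtain a Cartan subalgebra of $L$ it suffices to find one such $H$ which is fixed by $\Gal(\F_s/\F)$.

\begin{theorem}\label{thm:finite}
With the above notation, $L$ has a Cartan subalgebra under any of the following conditions:
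\begin{enumerate}
\item[(a)] the permutation group induced by $\Gal(\F_s/\F)$ on the roots of $T$ in $E_s$ is a $p$-group;
\item[(b)] $E$ is solvable;
\item[(c)] every torus of $\D$ has dimension at most two.
\end{enumerate}
In the first two cases the Cartan subalgebra can be chosen $T$-invariant.
\end{theorem}

\begin{proof}
Let $X$ be the set of $T$-invariant Cartan subalgebras of $E_s$.
Its members are sums of root spaces, and $|X|\equiv1\pmod p$ by Theorem~\ref{thm:count}.
In case~(a) the Galois group acts on $X$ through a $p$-group, and hence has a fixed point.
In case~(b) we have $|X|=1$ by Proposition~\ref{prop:solvable}.

In case~(c) we may assume that $L$ is not nilpotent.
By Engel's theorem some $x\in L$ is not ad-nilpotent.
Choose $k$ such that $t=(\ad x)^{p^k}$ is diagonalizable over $\F_s$, and take for $T$ a maximal torus containing $t$.
The space $T_s$ consists of diagonal matrices and is closed under $p$th powers, so its reduced echelon basis has entries in $\F_p$.
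Consequently $|\Gamma|\le p^2$, and every proper subgroup of $\Gamma$ is cyclic.

If $C$ does not act nilpotently on $L$, then $E_s=L_s(C_s^\perp)$ is graded by the cyclic group $C_s^\perp$, and its component of degree zero acts nilpotently on it.
Hence $E$ is solvable by Lemma~\ref{lem:Kreknin}, and case~(b) applies.

Suppose then that $C$ acts nilpotently on $L$.
We have $L^0(x)_s=\ker t=L_s(\Delta)$, where $\Delta=\{\beta\in\Gamma:\beta(t)=0\}$ is cyclic because $t\neq0$.
If $y$ is a nonzero root vector of degree $\alpha\in\Delta\setminus\{0\}$, then $[y,y]=0$ gives $\lambda_y(\alpha)=0$, and so $\lambda_y$ vanishes on $\Delta$.
Thus, all homogeneous elements of $L_s(\Delta)$ act nilpotently on it, and $L^0(x)$ is nilpotent.
As $L^0(x)$ contains $x$ it coincides with its null component in $L$, and is a Cartan subalgebra.
\end{proof}

For $\F=\F_q$, condition~(a) holds whenever the eigenvalues of the elements of $T$ lie in a field with $q^{p^j}$ elements, and in particular when $T$ is split.
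There is no condition on $q$ or on the dimension of $L$.

\begin{rem}\label{rem:nonsplit}
A torus which is not split may normalize no Cartan subalgebra, and so the assumption on the field in Theorem~\ref{thm:torus} cannot be omitted.
Take the algebra $B$ of Remark~\ref{rem:Block} over $\bar\F_p$, with $m=1$, and choose $\sigma\in\mathrm{SL}_2(\F_p)$ with irreducible characteristic polynomial.
The fixed points of the semilinear automorphism
\[
\sum_\alpha c_\alpha e_\alpha\mapsto\sum_\alpha c_\alpha^p\,e_{\sigma\alpha}
\]
constitute an $\F_p$-form of $B$.
The derivations $e_\alpha\mapsto f(\alpha)e_\alpha$, with $f:\Gamma\to\bar\F_p$ additive, make up a torus which descends to this form.
The $p+1$ Cartan subalgebras of $B$ which it normalizes correspond to the lines of $\Gamma$, and $\sigma$ fixes none of those.
Hence none of them is defined over $\F_p$.
\end{rem}

It was shown in~\cite[Remark~7]{DS} that a Lie algebra without Cartan subalgebras can exist only if some absolutely simple Lie algebra has no nonzero semisimple inner derivation.
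Theorem~\ref{thm:finite} imposes restrictions of a different kind on such an example.
For {\em every} maximal torus $T$ of its $p$-closure the subalgebra $E$ must be non-solvable, and the Frobenius automorphism must permute the roots of $T$ in $E_s$ with an order which is not a power of $p$.
Remark~\ref{rem:nonsplit} shows that both things can happen for an individual torus.
We do not know whether they can happen for all maximal tori at once.

\end{document}
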